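\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Optimal initial data and uniform bounds in a chemotaxis model]{Optimal initial data and uniform bounds in a chemotaxis model with signal-dependent motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chemotaxis, measure data, global existence, uniqueness, boundedness}

\begin{abstract}
The initial data which generate a classical solution to $\partial_tu=\Delta(u\gamma(v))$, $v-\Delta v=u$ are characterized. Let $F'=1/\gamma$ and let $V$ be the Green potential of a finite measure. For a class of motilities including those comparable to a negative power or a decaying exponential, this measure generates a global classical solution if and only if the Green potential of $F(V)$ is $o(V)$ where $V$ is large. Uniqueness holds under a mild condition on $\gamma'$. For every non-increasing motility, the criterion gives the exact critical multiple of any measure, and an example shows that it cannot give more. Uniform boundedness is proved under a lower bound on $\gamma$, without monotonicity or a matching upper bound. A sharp condition is also found for the bound to depend on the data only through their mass.
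\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^N$, $N\ge2$, be a bounded domain with smooth boundary. We consider
\begin{subequations}\label{cp}
\begin{align}
&\partial_tu=\Delta(u\gamma(v)),\qquad v-\Delta v=u &&\text{in }(0,\infty)\times\Omega,\label{cp1}\\
&\nabla(u\gamma(v))\cdot\mathbf n=\nabla v\cdot\mathbf n=0 &&\text{on }(0,\infty)\times\partial\Omega,\label{cp2}\\
&u(0)=u^{in}.
\end{align}
\end{subequations}
Cells of density $u$ secrete a signal of concentration $v$, and their motility $\gamma(v)$ responds only to its local value. The model goes back to Keller \& Segel \cite{KS} and was later used to describe stripe formation by self-trapping \cite{Fu}.

We first recall the theory for bounded data. Ahn \& Yoon \cite{AY} obtained global bounded solutions for $\gamma(s)=s^{-k}$ with $k(N-2)<2$. Fujie \& Jiang \cite{FJ} introduced a comparison method and proved global existence for general decaying motilities when $N=2$. Our starting point is the work of Jiang \& Lauren\c{c}ot \cite{JL}, where it is assumed that
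\begin{equation}\label{A0}\tag{A0}
\gamma\in C^3((0,\infty)),\qquad\gamma>0,\qquad K_s:=\sup_{[s,\infty)}\gamma<\infty\quad\text{for }s>0.
\end{equation}
By \cite[Theorem~1.1]{JL}, each non-negative $u^{in}\in C(\bar\Omega)\setminus\{0\}$ then generates a unique global non-negative classical solution, continuous up to $t=0$. By \cite[Theorem~1.2]{JL}, this solution is bounded when $N\ge3$,
\begin{equation}\label{A1}\tag{A1}
\gamma'\le0,
\end{equation}
and, for large $s$,
\begin{equation}\label{kl}
cs^{-k}\le\gamma(s)\le Cs^{-l}\qquad\text{with}\quad 0\le l\le k<\frac N{N-2},\quad k-l<\frac2{N-2}.
\end{equation}
Motilities which are unbounded at infinity were later shown to produce bounded solutions \cite{JL2}. The boundedness theorem was carried over to the fully parabolic system in \cite{FS,JLZ}. For that system, Xiao \& Jiang \cite{XJ} removed \eqref{A1} while keeping \eqref{kl}. Unbounded data have been handled in the framework of weak solutions \cite{BLT,DLTW}, and measure data have been studied for other chemotaxis systems \cite{BM,He,LW}.

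When the initial signal is singular, the motility may vanish exactly where the cells are concentrated, so that it is not clear whether they can escape. Our first aim is to decide which data are smoothed out by \eqref{cp}. Our second aim is to remove the structural assumptions from the boundedness theorem and to find out how its constant depends on the data.

\medskip

Let $\M$ be the set of non-zero finite non-negative Borel measures on $\bar\Omega$, and let $\G=(I-\Delta)^{-1}$ with Neumann boundary conditions. For $u^{in}\in\M$, a \emph{classical solution} on $(0,T)$ is a non-negative pair $(u,v)\in C^{1,2}((0,T)\times\bar\Omega)^2$ which satisfies \eqref{cp1}--\eqref{cp2} for $0<t<T$ and
\[
\lim_{t\to0}\int_\Omega u(t)\psi\dd x=\int_{\bar\Omega}\psi\dd u^{in},\qquad\psi\in C(\bar\Omega).
\]
It is \emph{global} if $T=\infty$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and set
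\[
m:=u^{in}(\bar\Omega),\qquad V:=\G u^{in},\qquad F(s):=\int_1^s\frac{\mathrm d\sigma}{\gamma(\sigma)}.
\]
We call $u^{in}$ \emph{admissible} if, for every $\varepsilon>0$, there is $M_\varepsilon>0$ such that
\begin{equation}\label{adm}
\G[F(V)]\le\varepsilon V+M_\varepsilon\quad\text{a.e. in }\Omega.
\end{equation}
Two further assumptions on $\gamma$ will appear:
\begin{gather}
\int_1^sK_\sigma\dd\sigma=O\big(\gamma(s)F(s)\big)\quad\text{as }s\to\infty;\label{A2}\tag{A2}\\
\log\gamma\text{ is convex near infinity,\quad or\quad}K_s+s|\gamma'(s)|=O(\gamma(s))\text{ as }s\to\infty.\label{A3}\tag{A3}
\end{gather}
Assumption \eqref{A3} holds for $s^{-k}\log^\beta(2+s)$ with $k>0$, $\beta\in\mathbb R$, and for $e^{-\chi s^\beta}$ with $\chi>0$, $0<\beta\le1$. It implies \eqref{A2} by Lemma~\ref{lem.b}. Moreover, \eqref{A2} is preserved when $\gamma$ is multiplied by a function lying between two positive constants.

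\begin{theorem}\label{TH1}
Let $N\ge2$, let $\gamma$ satisfy \eqref{A0}, and let $u^{in}\in\M$.
\begin{itemize}
\item[(a)] If \eqref{cp} has a classical solution on some interval $(0,T)$, then $u^{in}$ is admissible.
\item[(b)] Conversely, \eqref{cp} has a global classical solution in each of the following cases:
\begin{itemize}
\item[(i)] \eqref{A2} holds and $u^{in}$ is admissible;
\item[(ii)] \eqref{A1} holds and $\kappa u^{in}$ is admissible for some $\kappa>1$;
\item[(iii)] $V\in L^\infty(\Omega)$.
\end{itemize}
\item[(c)] If \eqref{A3} holds or $V\in L^\infty(\Omega)$, there is at most one classical solution on any interval $(0,T)$.
\end{itemize}
\end{theorem}

Thus, under \eqref{A2}, admissibility is \emph{necessary and sufficient} for global classical solvability. Case (iii) is the largest class of data which works for all motilities satisfying \eqref{A0}. Indeed, if $V\notin L^\infty(\Omega)$, then $F(V)\notin L^1(\Omega)$ for a sufficiently fast decreasing $\gamma$, and \eqref{adm} fails.

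Admissibility passes from a measure to its smaller multiples. Hence, for any non-increasing $\gamma$ and any $\mu\in\M$, the datum $\kappa\mu$ generates a global classical solution if $\kappa<\kappa_c$, and not even a local one if $\kappa>\kappa_c$. Here $\kappa_c\in[0,\infty]$ is the supremum of the $\kappa$ for which $\kappa\mu$ is admissible. One may ask whether $\kappa=1$ is allowed in (ii), which would make \eqref{A2} superfluous for such motilities. The answer is negative.

\begin{proposition}\label{PR1}
Let $N\ge3$ and $\gamma(s)=e^{-s^2}$. There is an admissible $u^{in}\in\M$ for which \eqref{cp} has no classical solution on any interval $(0,T)$.
\end{proposition}

We next turn to boundedness, and write $\mathcal N(t):=\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}$.

\begin{theorem}\label{TH2}
Let $N\ge3$, let $\gamma$ satisfy \eqref{A0}, and let $(u,v)$ be a global classical solution with $u^{in}\in\M$. If
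\begin{equation}\label{low}
\limsup_{s\to\infty}\Big(s^{\frac N{N-2}}\min_{[1,s]}\gamma\Big)=\infty,
\end{equation}
then $\sup_{t\ge t_0}\mathcal N(t)<\infty$ for all $t_0>0$, and also for $t_0=0$ when $u^{in}\in C(\bar\Omega)$. If $s^{N/(N-2)}\gamma(s)\to\infty$, then moreover $\limsup_{t\to\infty}\mathcal N(t)\le C(\Omega,\gamma,m)$.
\end{theorem}

\begin{remark}
Compared with \cite[Theorem~1.2]{JL}, the monotonicity, the exponent $l$ and the restriction on $k-l$ have disappeared, and the lower bound is only needed along a sequence of intervals. Thus \eqref{low} allows $\gamma(s)\sim s^{-N/(N-2)}\log\log s$, as well as some non-increasing motilities with $\gamma(s_j)\le e^{-s_j}$ along a sequence $s_j\to\infty$. We do not claim that the exponent in \eqref{low} is optimal.
\end{remark}

The stronger property that the bound forgets everything but the mass at once admits a sharp criterion.

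\begin{theorem}\label{TH3}
Let $N\ge3$ and let $\gamma$ satisfy \eqref{A0} and one of \eqref{A1}, \eqref{A2}. The following are equivalent:
\begin{itemize}
\item[(i)] $\int_1^\infty s^{-N/(N-2)}\gamma(s)^{-1}\dd s<\infty$;
\item[(ii)] for all $m,t_0>0$, there is $C(\Omega,\gamma,m,t_0)$ which bounds $\sup_{t\ge t_0}\mathcal N(t)$ for all global classical solutions of mass $m$;
\item[(iii)] every $u^{in}\in\M$ generates a global classical solution.
\end{itemize}
\end{theorem}

For the two most studied motilities, \eqref{adm} leads to explicit thresholds.

\begin{proposition}\label{PR2}
\textup{(a)} Let $cs^{-k}\le\gamma(s)\le Cs^{-k}$ for large $s$, with $k>0$. If $k(N-2)<2$, every $u^{in}\in\M$ is admissible. If $k(N-2)>2$, all data in $\M\cap L^r(\Omega)$ are admissible if and only if $r\ge r_k:=\frac{Nk}{2(k+1)}$.

\textup{(b)} Let $\gamma(s)=e^{-\chi s}$ with $\chi>0$. If $N=2$, then $u^{in}\in\M$ is admissible if and only if its atoms in $\Omega$ have mass less than $4\pi/\chi$ and its atoms on $\partial\Omega$ have mass less than $2\pi/\chi$. If $N\ge3$, $a>0$ and $x_0\in\Omega$, then $a|x-x_0|^{-2}$ is admissible if and only if $\chi a<2(N-2)$.
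\end{proposition}

Let us describe the proofs and the origin of the ideas. The identity $\partial_tv+u\gamma(v)=\G[u\gamma(v)]$ of \cite{FJ} shows that $v$ is almost non-increasing in time. After division by $\gamma(v)$, it becomes a filtration equation for $F(v)$ with a nonlocal source. For $\gamma(s)=s^{-k}$ this is a fast diffusion equation with exponent $1/(k+1)$, and $k=2/(N-2)$ corresponds to the critical exponent of Brezis \& Friedman \cite{BF}; see \cite{Va} for the smoothing theory of that equation. We integrate in time and apply $\G$, in the spirit of the Green function method of Bonforte \& V\'azquez \cite{BV}. This produces \eqref{adm}, an infinitesimal version of the iterated potential conditions known for semilinear elliptic equations \cite{BC,KV}.

For admissible data the same computation only gives $v(t)=o(V)$. The main step is to upgrade this to an $L^\infty$-bound. We show by a covering argument that \eqref{adm} improves superlinearly when $V$ is scaled down, whatever the shape of $F$. This gain drives a De Giorgi-type iteration on pointwise majorants $h+\delta V$. Uniqueness follows from an $L^1$-estimate in which the nonlocal terms of the two solutions are replaced by a common one, and which is closed as in Yudovich's argument \cite{Yu}. For Theorem~\ref{TH2}, we invert $-\Delta$ rather than $I-\Delta$. The nonlocal term then becomes a bounded function of time, and a comparison with the heat equation replaces the Moser iteration of \cite{JL}.

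Section~\ref{sec2} collects the basic tools. Theorem~\ref{TH1} and the two propositions are proved in Section~\ref{sec3}, and Theorems~\ref{TH2} and~\ref{TH3} in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

The Neumann heat kernel $P_t$ of $\Omega$ satisfies the Gaussian bounds
\begin{equation}\label{heat}
ct^{-N/2}e^{-C|x-y|^2/t}\le P_t(x,y)\le Ct^{-N/2}e^{-c|x-y|^2/t},\qquad0<t\le1,
\end{equation}
see \cite{CK,GS}. By the spectral gap,
\begin{equation}\label{gap}
\big|P_t(x,y)-|\Omega|^{-1}\big|\le Ce^{-ct},\qquad t\ge1.
\end{equation}
The kernel $G=\int_0^\infty e^{-t}P_t\dd t$ of $\G$ is symmetric, $\G1=1$, and
\begin{equation}\label{green}
c\,g(|x-y|)\le G(x,y)\le C_0\,g(|x-y|),\qquad
g(r):=\begin{cases}r^{2-N},&N\ge3,\\ \log(2+1/r),&N=2.\end{cases}
\end{equation}
Note that $g$ is decreasing and $r^{N-1}g(r)$ is increasing.

Solutions conserve mass, so those of mass at least $m/2$ satisfy $v\ge v_*:=\frac m2\inf G>0$. We may therefore replace $\gamma$ by $\gamma\circ\zeta$, where $\zeta$ is smooth, non-decreasing, equal to the identity on $[v_*,\infty)$, and equal to a positive constant on $(-\infty,0]$. From now on $\gamma\in C^3(\mathbb R)$ and $0<\gamma\le K$ for a constant $K$, and we put
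\[
f:=\frac1\gamma,\qquad F(s):=\int_0^sf(\sigma)\dd\sigma,\qquad\Gamma(s):=\int_0^{s_+}K_\sigma\dd\sigma.
\]
On $[v_*,\infty)$, $F$ has only changed by an additive constant. Neither admissibility nor our assumptions are affected, and \eqref{A2} now reads
\begin{equation}\label{L}
\Gamma f\le LF\quad\text{on }[v_*,\infty)\quad\text{for some }L>0.
\end{equation}

The first lemma is a variant of \cite[Lemma~4.2]{JL}.

\begin{lemma}\label{lem.comp}
Let $0\le u\in C^1(\bar\Omega)$, $v=\G u$, and let $\beta:[0,\infty)\to[0,\infty)$ be non-increasing. Then $\G[u\beta(v)]\le\int_0^v\beta(s)\dd s$. In particular,
\begin{equation}\label{comp}
\G[u\gamma(v)]\le\Gamma(v)\le Kv,\qquad(v-h)_+\le\G\big[u\one_{\{v>h\}}\big]\quad(h\ge0).
\end{equation}
\end{lemma}

\begin{proof}
For smooth $\beta$, the function $B:=\int_0^v\beta$ satisfies the Neumann condition and
\[
B-\Delta B=u\beta(v)+\big(B-v\beta(v)\big)-\beta'(v)|\nabla v|^2\ge u\beta(v).
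\]
The comparison principle gives the claim. A general $\beta$ is approximated from above by one-sided mollification. The choices $\beta(s)=K_s$ and $\beta=\one_{[0,h]}$ give \eqref{comp}.
\end{proof}

\begin{lemma}\label{lem.key}
Let $(u,v)$ be a classical solution, $w:=u\gamma(v)$ and $\varphi:=\G w$. Then
\begin{equation}\label{key}
\partial_tv+w=\varphi,\qquad\partial_tF(v)+u=\varphi f(v),\qquad0\le\varphi\le\Gamma(v)\le Kv.
\end{equation}
The function $\hat v:=e^{-Kt}v$ is non-increasing in time, and $\hat v(t)\uparrow V$ a.e. as $t\downarrow0$.
\end{lemma}

\begin{proof}
Applying $\G$ to the equation for $u$ and using \eqref{comp} gives \eqref{key}, whence the monotonicity of $\hat v$. For $\psi\in C(\bar\Omega)$ we have $\int v(t)\psi=\int u(t)\G\psi\to\int V\psi$, which identifies the monotone limit.
\end{proof}

We also need a regularity estimate which does not involve the initial condition.

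\begin{lemma}\label{lem.reg}
Let $(u,v)$ be a classical solution with $v_*\le v\le M$ on $[t-2\tau,t]\times\bar\Omega$, where $t>2\tau>0$. Then $u$ and $v$ are bounded in $C^{1+\vartheta/2,2+\vartheta}([t-\tau,t]\times\bar\Omega)$. The bound and $\vartheta\in(0,1)$ depend only on $\Omega,\gamma,v_*,M,\tau$.
\end{lemma}

\begin{proof}
We use the linear theory of parabolic Neumann problems \cite{LSU,Li}, shortening the time interval at each step. By \eqref{key},
\[
\partial_tF(v)-\operatorname{div}\big(\gamma(v)\nabla F(v)\big)=\varphi f(v)-v.
\]
This equation is uniformly parabolic with bounded right-hand side, so the De Giorgi--Nash theorem gives a H\"older bound for $v$. The $L^r$-estimates with $r>N+2$ for
\begin{equation}\label{veq}
\partial_tv-\gamma(v)\Delta v=\varphi-v\gamma(v)
\end{equation}
then give a H\"older bound for $\nabla v$. If $\Gamma_0'=\gamma$, then, as in \cite{JL},
\[
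\varphi=\Gamma_0(v)+\G\big[\gamma'(v)|\nabla v|^2+v\gamma(v)-\Gamma_0(v)\big].
\]
Thus $\varphi$ is bounded in a H\"older space, and the Schauder estimate for \eqref{veq} gives the claim for $v$. Finally, $w=\varphi-\partial_tv$ is bounded and solves $\partial_tw-\gamma(v)\Delta w=(\gamma'/\gamma)(v)\,w\,\partial_tv$ with the Neumann condition. The Schauder estimate gives the claim for $w$, and hence for $u=wf(v)$.
\end{proof}

\section{Global Existence and Uniqueness of Classical Solutions}\label{sec3}

\subsection{Necessity of admissibility}

\begin{proof}[Proof of Theorem~\ref{TH1}\,(a)]
Since $\varphi\ge0$, \eqref{key} gives $F(v(s))\le F(v(t))+\int_s^tu\dd\tau$ for $0<s<t<T$. We apply $\G$ and let $s\to0$. By Lemma~\ref{lem.key} and Fatou's lemma,
\[
\G[F(V)]\le\|F(v(t))\|_\infty+te^{Kt}V\quad\text{a.e. in }\Omega.
\]
As $t$ is arbitrarily small, this is \eqref{adm}.
\end{proof}

\subsection{A superlinear estimate for potentials}

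Set $\alpha:=1/N$ and $q:=1+\alpha$. In this subsection, constants depend only on $\Omega$.

\begin{lemma}\label{lem.gain}
There are $\theta_0,c_0,C_1>0$ with the following property. Let $u^{in}\in\M$ have mass $m$ and potential $V$. Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\G[\Psi(V)]\le\Lambda V$ a.e. Then
\[
\G\big[\Psi(\theta V)\one_{\{\theta V>c_0m\}}\big]\le C_1\Lambda\,\theta^{1+\alpha}\,V\quad\text{a.e.},\qquad0<\theta\le\theta_0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: truncated potentials.} Let $d:=\operatorname{diam}\Omega$ and $B(x,r):=\{y\in\Omega:|y-x|<r\}$, so that $|B(x,r)|\ge cr^N$ for $x\in\Omega$ and $r\le d$. Put
\[
V_r(x):=\int_{\bar\Omega}g\big(\max\{|x-y|,r\}\big)\dd u^{in}(y).
\]
This is continuous and non-increasing in $r>0$. By \eqref{green}, $V_r\le CV$ and $\lim_{r\to0}V_r\ge V/C_0$, while $V_d=mg(d)$. The monotonicity properties of $g$ yield
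\begin{gather}
V_r(x)\le(R/r)^{N-1}V_R(x)\qquad(r\le R),\label{P1}\\
V_r(x')\le CV_r(x)\quad\text{and}\quad V(x')\ge c_1V_r(x)\qquad(|x-x'|\le10r).\label{P2}
\end{gather}
Since $(N-1)q<N$, they also give
\[
\|g(|\cdot-y|)\|_{L^q(B(x,r))}\le Cr^{N/q}g\big(\max\{|x-y|,r\}\big),
\]
as one sees by treating $|x-y|\ge2r$ and $|x-y|<2r$ separately. By Minkowski's inequality,
\begin{equation}\label{P3}
\int_{B(x,r)}V^q\dd y\le Cr^NV_r(x)^q.
\end{equation}

\emph{Step 2: one level.} Let $H>mg(d)$. We claim that
\begin{equation}\label{lev1}
\G\big[(V/H)^q\one_{\{V>C_0H\}}\big]\le C\,\G\big[\one_{\{V\ge c_1H\}}\big]+R_H,
\end{equation}
where $R_H\ge0$ satisfies
\begin{equation}\label{lev2}
\Psi(c_1H)R_H\le C\Lambda H^\alpha V^{1-\alpha}\one_{\{V\ge c_1H\}}.
\end{equation}
Whenever $V(x)>C_0H$, there is $r\in(0,d)$ with $V_r(x)=H$. Vitali's lemma provides disjoint sets $B_i=B(x_i,r_i)$ with $V_{r_i}(x_i)=H$ such that the sets $B_i^*=B(x_i,5r_i)$ cover $\{V>C_0H\}$. By \eqref{P2} and \eqref{P3},
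\begin{equation}\label{balls}
B_i\subset\{V\ge c_1H\},\qquad\int_{B_i^*}(V/H)^q\dd y\le C|B_i|.
\end{equation}

Fix $x$ with $V(x)<\infty$. If $|x-x_i|\ge10r_i$, then $G(x,\cdot)$ is comparable to a constant on $B_i^*$, so that
\[
\int_{B_i^*}G(x,y)(V/H)^q\dd y\le C\int_{B_i}G(x,y)\dd y.
\]
Summing over these indices gives the first term in \eqref{lev1}.

If there is no other index, we set $R_H(x)=0$. Otherwise, among the indices with $|x-x_i|<10r_i$, pick one whose radius $\rho=r_i$ exceeds half the supremum of their radii. All the corresponding sets $B_j^*$ lie in $B(x,32\rho)$, so \eqref{lev1} holds with
\[
R_H(x):=\int_{B(x,32\rho)}G(x,y)(V/H)^q\dd y.
\]
By \eqref{P2}, $V(x)\ge c_1H$ and $V_\rho(x)\le CH$. Let $\rho_n:=2^{5-n}\rho$. By \eqref{P1}, $V_{\rho_n}(x)\le C\min\{V(x),2^{n(N-1)}H\}$, and therefore
\[
\big(V_{\rho_n}(x)/H\big)^{1+\alpha}\le C\big(V(x)/H\big)^{1-\alpha}\,4^{n(N-1)/N}.
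\]
Also $\rho_n^Ng(\rho_n)\le C(n+1)4^{-n}\rho^Ng(\rho)$. Splitting into annuli and using \eqref{P3}, we find
\[
R_H(x)\le C\sum_{n\ge0}\rho_n^Ng(\rho_n)\big(V_{\rho_n}(x)/H\big)^q\le C\rho^Ng(\rho)\big(V(x)/H\big)^{1-\alpha}.
\]
On the selected set $B_i$ we have $c\,\Psi(c_1H)\rho^Ng(\rho)\le\G[\Psi(V)]\le\Lambda V$ a.e., and the mean of $V$ over $B_i$ is at most $CH$ by \eqref{balls}. Hence $\Psi(c_1H)\rho^Ng(\rho)\le C\Lambda H$, and \eqref{lev2} follows.

\emph{Step 3: summation.} Set $c_0:=c_1g(d)$, $\theta_0:=c_1/(2C_0)$, $H_j:=2^{j+1}mg(d)$ and $h_j:=2^jc_0m$, so that $h_{j+1}=c_1H_j$. Let $a_0:=\Psi(h_1)$ and $a_j:=\Psi(h_{j+1})-\Psi(h_j)$ for $j\ge1$. For $\theta\le\theta_0$, the inequality $\theta V>h_j$ implies $V>C_0H_j$. Thus
\[
\Psi(\theta V)\one_{\{\theta V>h_0\}}\le\sum_{j\ge0}a_j\one_{\{\theta V>h_j\}}\le C\theta^q\sum_{j\ge0}a_j(V/H_j)^q\one_{\{V>C_0H_j\}}.
\]
We apply $\G$ and use \eqref{lev1} and \eqref{lev2}. Since $\sum_ja_j\one_{\{V\ge h_{j+1}\}}\le\Psi(V)$ and $a_j\le\Psi(c_1H_j)$, the result is at most
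\[
C\theta^q\Big(\G[\Psi(V)]+\Lambda V^{1-\alpha}\sum_{j:\,c_1H_j\le V}H_j^\alpha\Big)\le C\Lambda\theta^qV.\qedhere
\]
\end{proof}

\subsection{Upper bounds for $v$ and existence}

\begin{proposition}\label{prop.smooth}
Let $u^{in}\in\M$ have mass $m$ and potential $V$. Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing and such that
\begin{equation}\label{admPsi}
\G[\Psi(V)]\le\varepsilon V+M_\varepsilon\quad\text{a.e., for all }\varepsilon>0.
\end{equation}
Let $T>0$ with $e^{KT}\le2$. Let $(u,v)$ be a global classical solution, continuous up to $t=0$, such that $v(0)\le V$ and
\begin{equation}\label{occ}
\int_{t_1}^{t_2}u\dd t\le\Psi(v(t_1)),\qquad0\le t_1<t_2\le T.
\end{equation}
Then $\|v(T)\|_\infty$ is bounded by a constant depending only on $\Omega$, $m$, $T$ and $(M_\varepsilon)_{\varepsilon>0}$.
\end{proposition}

\begin{proof}
Recall that $\hat v=e^{-Kt}v$ is non-increasing and $\hat v\le v\le2\hat v$ on $[0,T]$. For $\ell\ge0$ and $t\in(t_1,t_2)$, \eqref{comp} with $h=\ell e^{Kt}$ gives
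\[
(\hat v(t_2)-\ell)_+\le(\hat v(t)-\ell)_+\le\G\big[u(t)\one_{\{\hat v(t)>\ell\}}\big]\le\G\big[u(t)\one_{\{\hat v(t_1)>\ell\}}\big].
\]
Integrating in $t$ and using \eqref{occ}, we obtain
\begin{equation}\label{rec}
(t_2-t_1)(\hat v(t_2)-\ell)_+\le\G\big[\Psi(v(t_1))\one_{\{\hat v(t_1)>\ell\}}\big].
\end{equation}

Since $V\ge v_*$, Lemma~\ref{lem.gain} applies with $\Lambda=1+M_1/v_*$. Choose $\delta_0>0$ such that
\[
16\delta_0\le\theta_0,\qquad2^{10}C_1\Lambda\delta_0^\alpha\le8^{-N}T.
\]
Set $\varepsilon:=\delta_0T/2$, $h:=\max\{c_0m,2M_\varepsilon/T\}$, and
\[
\tau_n:=(1-2^{-n-1})T,\qquad\ell_n:=(2-2^{-n})h,\qquad\delta_n:=8^{-Nn}\delta_0.
\]
We prove by induction that
\begin{equation}\label{ind}
\hat v(\tau_n)\le\ell_n+\delta_nV\quad\text{a.e.}
\end{equation}
For $n=0$, this follows from \eqref{admPsi} and \eqref{rec} with $(t_1,t_2,\ell)=(0,T/2,0)$.

Assume \eqref{ind} and let $\theta:=2^{n+4}\delta_n\le\theta_0$. Almost everywhere on $\{\hat v(\tau_n)>\ell_{n+1}\}$ we have $h<2^{n+1}\delta_nV$. On this set, therefore, $\theta V>c_0m$ and $v(\tau_n)\le4h+2\delta_nV\le\theta V$. By \eqref{rec} and Lemma~\ref{lem.gain},
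\[
(\hat v(\tau_{n+1})-\ell_{n+1})_+\le\frac{2^{n+2}}TC_1\Lambda\theta^{1+\alpha}V\le\frac{2^{10}C_1\Lambda}T\,8^n\delta_n^\alpha\,\delta_nV\le\delta_{n+1}V,
\]
because $8^n\delta_n^\alpha=\delta_0^\alpha$. This proves \eqref{ind}. Letting $n\to\infty$ gives $v(T)\le4h$.
\end{proof}

\begin{lemma}\label{lem.occ}
Let $(u,v)$ be a global classical solution with $v\ge v_*$, continuous up to $t=0$. Let $F^*(s):=\int_0^s\max_{[0,\sigma]}f\dd\sigma$. Then \eqref{occ} holds with $\Psi(s)=F^*(\kappa s)$ whenever $e^{KT}\le\kappa$. Under \eqref{A2}, it also holds with $\Psi=e^{LT}F$.
\end{lemma}

\begin{proof}
For $t\le t_2$, the function $Z:=e^{K(t_2-t)}v$ satisfies $Z\ge v$ and $\partial_tZ\le-u/f(v)$ by \eqref{key}. Hence $\partial_tF^*(Z)\le-u$. Under \eqref{A2}, \eqref{key} and \eqref{L} give $\partial_tF(v)+u\le LF(v)$. Both claims follow by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}\,(b)]
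For $n\ge2$, the function $u_n^{in}:=e^{(\Delta-I)/n}u^{in}$ is continuous and positive. Its mass lies in $[m/2,m]$, and $\G u_n^{in}\le V$. Let $(u_n,v_n)$ be the global solution given by \cite[Theorem~1.1]{JL}.

We take $\Psi=e^{LT}F$ in case (i), $\Psi=F^*(\kappa\,\cdot)=F(\kappa\,\cdot)$ in case (ii), and $\Psi=F^*(2\,\cdot)$ in case (iii). Then \eqref{admPsi} holds. Proposition~\ref{prop.smooth} and Lemma~\ref{lem.occ} bound $\|v_n(T)\|_\infty$ independently of $n$, for every small $T>0$. Hence $v_*\le v_n(t)\le C(T)e^{Kt}$ for $t\ge T$.

By Lemma~\ref{lem.reg}, a subsequence converges in $C^{1,2}_{loc}((0,\infty)\times\bar\Omega)$ to a non-negative solution $(u,v)$ of \eqref{cp1}--\eqref{cp2} with mass $m$. For $\psi\in C^2(\bar\Omega)$ with $\nabla\psi\cdot\mathbf n=0$,
\[
\Big|\int_\Omega(u_n(t)-u_n^{in})\psi\dd x\Big|=\Big|\int_0^t\!\!\int_\Omega u_n\gamma(v_n)\Delta\psi\dd x\dd\tau\Big|\le Kmt\|\Delta\psi\|_\infty.
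\]
Such functions are dense in $C(\bar\Omega)$, so $u$ attains the initial condition.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem.b}
Assume \eqref{A3}. Then $f(s')\le Cf(s)$ for $s'\le s$, and $(\Gamma f)'\le Lf$ a.e. in $\mathbb R$ for some $L>0$. In particular, \eqref{L} holds. Moreover, there is a non-increasing function $b$ on $[0,\infty)$ such that
\[
b(s)\ge\max\Big\{\frac{|f'(s)|}{f(s)},\frac1{1+s}\Big\},\qquad\int_0^sb\dd\sigma\le C\log(2+F(s)).
\]
\end{lemma}

\begin{proof}
In the second case of \eqref{A3}, take $b(s)=C/(1+s)$. In the first case, $\gamma$ is bounded and log-convex on some $[s_0,\infty)$. There, $\gamma$ and $f'/f\ge0$ are non-increasing and $K_s=\gamma(s)$. We take $b(s)=(f'/f)(\max\{s,s_0\})+C/(1+s)$ and note that
\[
\Gamma(s)\frac{f'(s)}{f(s)}\le C+\int_{s_0}^s|\gamma'|\dd\sigma\le C+K,\qquad s\ge s_0.
\]
In both cases $K_s\le C\gamma(s)$ on $\mathbb R$, which is the first claim. Also $\Gamma b$ is bounded, so $(\Gamma f)'\le(K+\Gamma b)f\le Lf$ on $(0,\infty)$, while $\Gamma f=0$ on $(-\infty,0]$. Finally, $\int_0^sb\le C\log(2+s+f(s))$, and $s+f(s)\le C(1+F(s))$ by $f\ge1/K$ and \eqref{L}.
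\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}\,(c)]
Let $(u_i,v_i)$, $i=1,2$, be classical solutions on $(0,T)$ with the same initial condition. We may assume $T<\infty$. Define $w_i,\varphi_i$ as in Lemma~\ref{lem.key}, and set
\[
W_i:=\int_0^tw_i\dd\tau,\qquad\Phi_i:=\int_0^t\varphi_i\dd\tau=\G W_i,\qquad\eta:=W_1-W_2,\qquad D:=\G\eta.
\]
By Lemma~\ref{lem.key}, $v_i=V-W_i+\Phi_i$ and $0\le W_i,\Phi_i\le CV$ a.e. For $\psi\in C^2(\bar\Omega)$ with $\nabla\psi\cdot\mathbf n=0$ we have $\int\eta\Delta\psi=\int(u_1-u_2)\psi$. Hence $\eta(t)$ coincides a.e. with a classical solution of the Neumann problem $\Delta\eta=u_1-u_2$, and Kato's inequality gives
\begin{equation}\label{kato}
\int_\Omega\operatorname{sign}(\eta)(u_1-u_2)\dd x\le0.
\end{equation}

We now give both solutions the same nonlocal term. Let
\[
\Phi:=\min\{\Phi_1,\Phi_2\},\qquad\tilde v_i:=V-W_i+\Phi,\qquad J(t):=\|F(\tilde v_2(t))-F(\tilde v_1(t))\|_1.
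\]
Then $v_i-|D|\le\tilde v_i\le v_i$ and $\tilde v_2-\tilde v_1=\eta$, so that $\|\eta\|_1\le KJ$. We have $F(v_i)\le CF(V)$. This is clear if $V$ is bounded, and follows from $\partial_tF(v_i)\le LF(v_i)$ under \eqref{A3}. Since $F(V)\in L^1(\Omega)$ by part (a) and $F$ is linear on $(-\infty,0]$, dominated convergence gives $J(0^+)=0$.

On compact subintervals of $(0,T)$, $F(\tilde v_i)$ is Lipschitz in time, uniformly in $x$. With $r_i:=1-f(\tilde v_i)/f(v_i)$,
\[
\partial_tF(\tilde v_i)=f(\tilde v_i)\partial_t\Phi-u_i+u_ir_i.
\]
Let $s_1\le s_2$ be the two numbers $\tilde v_1,\tilde v_2$ in increasing order. By \eqref{kato}, for a.e. $t$,
\begin{equation}\label{Jprime}
J'\le\int_\Omega\big(f(s_2)-f(s_1)\big)\partial_t\Phi\dd x+\sum_{i=1}^2\int_\Omega u_i|r_i|\dd x.
\end{equation}
Almost everywhere, $\partial_t\Phi=\varphi_j$ for an index $j$ with $\Phi_j=\Phi$, that is, with $\tilde v_j=v_j$. Therefore $0\le\partial_t\Phi\le\Gamma(s_2)$.

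If $V$ is bounded, all the arguments of $f$ stay in a compact set. The first integral in \eqref{Jprime} is then at most $C\|\eta\|_1$, and
\[
\int_\Omega u_i|r_i|\dd x\le C\int_\Omega u_i\,\G|\eta|\dd x=C\int_\Omega v_i|\eta|\dd x\le C\|\eta\|_1.
\]
So $J'\le CJ$ and $J\equiv0$.

Assume now \eqref{A3}. By Lemma~\ref{lem.b},
\[
\big(f(s_2)-f(s_1)\big)\partial_t\Phi\le\big((\Gamma f)(s_2)-(\Gamma f)(s_1)\big)_+\le L\big(F(s_2)-F(s_1)\big).
\]
The same lemma gives $|r_i|\le C\min\{1,\int_{\tilde v_i}^{v_i}|f'|/f\}$. Distinguishing $|D|\le v_i/2$ from $|D|>v_i/2$, we deduce that $|r_i|\le C|D|\,b(v_i/2)$. The symmetry of $\G$ and Lemma~\ref{lem.comp} now yield
\[
\int_\Omega u_i|r_i|\dd x\le C\int_\Omega|\eta|\,\G[u_ib(v_i/2)]\dd x\le C\int_\Omega|\eta|\log X\dd x,\qquad X:=2+F(V).
\]
Since $|\eta|\le CV\in L^{1+1/N}(\Omega)$ by \eqref{P3} and $X\in L^1(\Omega)$, H\"older's inequality gives $\int|\eta|X^{1/(N+1)}\le C$. By Jensen's inequality for the measure $|\eta|\dd x/\|\eta\|_1$,
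\[
\int_\Omega|\eta|\log X\dd x\le(N+1)\|\eta\|_1\log\frac C{\|\eta\|_1}.
\]
Altogether $J'\le CJ\log(2+1/J)$, and Osgood's lemma gives $J\equiv0$. In both cases $\eta\equiv0$, so $u_1=u_2$.
\end{proof}

\subsection{Examples and a counterexample}

\begin{lemma}\label{lem.all}
Let $N\ge3$, $p:=N/(N-2)$, and assume that $\int_1^\infty s^{-p}f(s)\dd s<\infty$. Then every $u^{in}\in\M$ satisfies \eqref{adm}, with $M_\varepsilon$ depending only on $\Omega,\gamma,m,\varepsilon$.
\end{lemma}

\begin{proof}
By \eqref{green}, $G(x,y)G(y,\xi)\le CG(x,\xi)[G(x,y)+G(y,\xi)]$ and $\G\one_E\le C|E|^{2/N}$. Hence $\G[V\one_E]\le C|E|^{2/N}V$ for measurable $E\subset\Omega$. The weak-type estimate $|\{V>h\}|\le C(m/h)^p$ then gives $\G\one_{\{V>h\}}\le Cm^{p-1}h^{-p}V$. For $H>0$, therefore,
\[
\G[F(V)]=\int_0^\infty f(h)\,\G\one_{\{V>h\}}\dd h\le F(H)+Cm^{p-1}V\int_H^\infty h^{-p}f(h)\dd h.\qedhere
\]
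\end{proof}

Below, $\asymp$ denotes two-sided comparability.

\begin{proof}[Proof of Proposition~\ref{PR2}]
(a) We have $F(V)\asymp V^{k+1}$. If $N=2$, then $F(V)\in L^2(\Omega)$ and $\G[F(V)]$ is bounded. If $N\ge3$ and $k(N-2)<2$, Lemma~\ref{lem.all} applies.

Let $k(N-2)>2$, so that $r_k>1$. For $x_0\in\Omega$, the datum $u^{in}=|x-x_0|^{-2-2/k}$ lies in $L^r(\Omega)$ for all $r<r_k$. Here $V\asymp|x-x_0|^{-2/k}$ and $F(V)\ge cu^{in}$. Thus $\G[F(V)]\ge cV$, and \eqref{adm} fails.

For the converse, let $\mathcal I$ be the convolution with $|x|^{2-N}$. We claim that
\begin{equation}\label{riesz}
\mathcal I[(\mathcal I\omega)^{k+1}]\le C\|\omega\|_{r_k}^k\,\mathcal I\omega
\end{equation}
for $0\le\omega\in L^{r_k}(\Omega)$, extended by zero. Fix $x$. For $j\in\mathbb Z$, let $\omega_j:=\omega\one_{\{|y-x|<2^{j+1}\}}$ and $a_j:=2^{j(2-N)}\|\omega_j\|_1$. Then $\sum_ja_j\le C\,\mathcal I\omega(x)$, and $4^ja_j^k\le C\|\omega\|_{r_k}^k$ by H\"older's inequality. On $\{|y-x|<2^j\}$ we have $\mathcal I\omega\le\mathcal I\omega_j+C\sum_{i\ge j}a_i$. The Hardy--Littlewood--Sobolev inequality and interpolation give $\int_{\mathbb R^N}(\mathcal I\omega_j)^{k+1}\le C\|\omega_j\|_1\|\omega\|_{r_k}^k$. Consequently,
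\[
\mathcal I[(\mathcal I\omega)^{k+1}](x)\le C\|\omega\|_{r_k}^k\sum_ja_j+C\sum_j4^j\Big(\sum_{i\ge j}a_i\Big)^{k+1}.
\]
By Young's convolution inequality on $\mathbb Z$, the last sum is at most $C\sum_j4^ja_j^{k+1}$, and \eqref{riesz} follows.

If $u^{in}\in L^{r_k}(\Omega)$, take $\omega=(u^{in}-n)_+$. Then $V\le n+C\,\mathcal I\omega$ and $\mathcal I\omega\le CV$ in $\Omega$. So $\G[F(V)]\le Cn^{k+1}+C\|\omega\|_{r_k}^kV$, and $\|\omega\|_{r_k}\to0$ as $n\to\infty$.

(b) Now $F(V)\asymp e^{\chi V}$. Let $N=2$. We use the following consequences of the reflection formula for $G$, see \cite{SS}. Locally uniformly in $\Omega\times\Omega$, $G(x,y)=-\frac1{2\pi}\log|x-y|+O(1)$. On $\bar\Omega\times\bar\Omega$, $G(x,y)\le-\frac1\pi\log|x-y|+C$, with equality up to $O(1)$ when $y\in\partial\Omega$.

An atom at $x_0$ which is not below the stated threshold thus gives $F(V)\ge c|x-x_0|^{-2}\notin L^1(\Omega)$. If there is no such atom, each $x_0\in\bar\Omega$ has a neighborhood $U$ whose mass is below the threshold at $x_0$. As in \cite{BrM}, Jensen's inequality gives $r>1$ and $\nu<2$ with
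\[
e^{r\chi V(x)}\le C+C\int_U|x-y|^{-\nu}\dd u^{in}(y)\quad\text{near }x_0.
\]
By compactness, $F(V)\in L^r(\Omega)$ for some $r>1$, so $\G[F(V)]$ is bounded.

If $N\ge3$ and $u^{in}=a|x-x_0|^{-2}$, then $V=-\frac a{N-2}\log|x-x_0|+O(1)$ and $F(V)\asymp|x-x_0|^{-\chi a/(N-2)}$. Thus $\G[F(V)]$ is bounded if $\chi a<2(N-2)$, and is at least $cV$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR1}]
No modification of $\gamma$ is needed here. We have $K=1$ and $F(s)=\int_0^se^{\sigma^2}\dd\sigma\le e^{s^2}/s$ for $s>0$. Define
\[
\Xi(h):=\big(e^{h^2}\log\log h\big)^{(N-2)/2}\quad(h\ge h_1),\qquad\Xi(h):=\Xi(h_1)h/h_1\quad(0\le h\le h_1),
\]
with $h_1$ so large that $\Xi$ is convex and increasing. Fix $x_0\in\Omega$, and let $G_0:=G(\cdot,x_0)$ and $V:=\Xi^{-1}(G_0)$.

Since $\Xi^{-1}$ is concave, increasing and vanishes at $0$, Jensen's inequality gives $e^{t(\Delta-I)}V\le V$. The functions $t^{-1}(V-e^{t(\Delta-I)}V)$ are thus non-negative. Their mass is at most $\|V\|_1$, and their potentials tend to $V$ in $L^1(\Omega)$ as $t\to0$. A weak limit is a measure $u^{in}\in\M$ with $\G u^{in}=V$ a.e. It has no atom at $x_0$, because $V=o(G_0)$ there.

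For large $\xi$, \eqref{green} gives $\G\one_{\{G_0>\xi\}}\asymp\xi^{-2/(N-2)}\min\{1,G_0/\xi\}$. By the layer-cake formula,
\begin{equation}\label{slow}
\G[F(V)]\asymp1+\int_{h_1}^\infty\min\Big\{1,\frac{\Xi(V)}{\Xi(h)}\Big\}\frac{\mathrm dh}{\log\log h}\asymp\frac V{\log\log V}\quad\text{near }x_0,
\end{equation}
and $\G[F(V)]$ is bounded elsewhere. So $u^{in}$ is admissible.

Suppose that a classical solution exists. The measure $u^{in}$ charges $\bar\Omega\setminus\{x_0\}$, where $v\le e^tV$ is locally bounded. Hence $\varphi\ge\|w\|_1\inf G\ge a$ on $(0,t_1]\times\Omega$, for some $a,t_1>0$. For each integer $n\ge2$ and $s\ge0$,
\[
af(s)\ge asF(s)\ge nF(s)-nF(n/a).
\]
Thus $\partial_tF(v)+u\ge nF(v)-nF(n/a)$. We multiply by $e^{-nt}$, integrate over $(0,t_1)$ and apply $\G$ to get
\[
\G[F(V)]\le\|F(v(t_1))\|_\infty+\frac V{n-1}+F(n/a)\quad\text{a.e.}
\]
Near $x_0$, choose for $n$ the integer part of $a\sqrt{(\log V)/2}$. Then $F(n/a)\le a\sqrt V$, so that $\G[F(V)]\le CV/\sqrt{\log V}$. This contradicts \eqref{slow}.
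\end{proof}

\section{Uniform-in-time Boundedness of Classical Solutions}\label{sec4}

In this section $N\ge3$, $p:=N/(N-2)$ and $\bar u:=m/|\Omega|$.

\subsection{Time-independent upper bounds}

Given a global classical solution, let
\[
z(t):=\int_0^\infty\big(e^{\sigma\Delta}u(t)-\bar u\big)\dd\sigma.
\]
This is the solution with zero mean of the Neumann problem $-\Delta z=u-\bar u$. By \eqref{heat} and \eqref{gap}, there is $C_2=C_2(\Omega,m)$ such that
\begin{equation}\label{z}
v\le z+C_2,\qquad e^{\tau\Delta}z(t)\le C_2\big(1+\tau^{-(N-2)/2}\big),\qquad t,\tau>0.
\end{equation}
Moreover, $\partial_tu=\Delta w$ with $w=u\gamma(v)$ gives
\begin{equation}\label{zt}
\partial_tz+w=\frac1{|\Omega|}\int_\Omega w\dd x\le K\bar u.
\end{equation}
For $M>0$, set $\gamma_M:=\min_{[0,M+C_2]}\gamma$ and $\tau_M:=M/(4K\bar u)$.

\begin{lemma}\label{lem.half}
There is $C_3=C_3(\Omega,m,K)$ with the following property. Assume that
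\begin{equation}\label{good}
M\ge8C_2\qquad\text{and}\qquad M^p\gamma_M\ge C_3.
\end{equation}
If $t>\tau_M$ and $z\le M$ on $[t-\tau_M,t]\times\bar\Omega$, then $z(t)\le M/2$.
\end{lemma}

\begin{proof}
On this time interval, $w\ge\gamma_Mu\ge-\gamma_M\Delta z$ by \eqref{z}. Hence $\partial_tz-\gamma_M\Delta z\le K\bar u$ by \eqref{zt}. The comparison principle and \eqref{z} give
\[
z(t)\le C_2+C_2(\gamma_M\tau_M)^{-\frac{N-2}2}+K\bar u\tau_M\le\frac{3M}8+CM\,(M^p\gamma_M)^{-\frac{N-2}2}.
\]
The right-hand side is at most $M/2$ if $C_3$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
By \eqref{low}, there are arbitrarily large $M$ satisfying \eqref{good}. Fix $t_1>0$ and such an $M$ with $z(t_1)\le M/2$. By \eqref{zt}, $z\le3M/4$ on $[t_1,t_1+\tau_M]$. A first time after $t_1$ at which $\max z=M$ would therefore contradict Lemma~\ref{lem.half}. Hence $v\le M+C_2$ for $t\ge t_1$, and Lemma~\ref{lem.reg} bounds $\mathcal N(t)$ for $t\ge2t_1$.

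If $u^{in}$ is continuous, Theorem~\ref{TH1}\,(c) shows that the solution is the one of \cite[Theorem~1.1]{JL}. It is then continuous up to $t=0$, and $t_0=0$ is allowed.

If $s^p\gamma(s)\to\infty$, then \eqref{good} holds for all $M\ge M_0(\Omega,\gamma,m)$. Let $\ell:=\limsup_{t\to\infty}\max z(t)$, which is finite. If $\ell\ge M_0$, Lemma~\ref{lem.half} with $M=3\ell/2$ gives $\ell\le3\ell/4$, which is absurd. So $v\le M_0+C_2$ for large $t$, and Lemma~\ref{lem.reg} concludes the proof.
\end{proof}

\subsection{Bounds depending only on the mass}

\begin{proof}[Proof of Theorem~\ref{TH3}]
(i)$\Rightarrow$(ii). Fix $T\in(0,t_0/4)$ with $e^{KT}\le2$. Take $\Psi=F(2\,\cdot)$ under \eqref{A1}, and $\Psi=e^{LT}F$ under \eqref{A2}. By Lemma~\ref{lem.all}, \eqref{admPsi} holds with the same constants $M_\varepsilon$ for all measures of mass $m$. For $t\ge t_0/2$, we apply Proposition~\ref{prop.smooth} and Lemma~\ref{lem.occ} to the solution restarted at time $t-T$. This gives $\|v(t)\|_\infty\le C(\Omega,\gamma,m,t_0)$, and Lemma~\ref{lem.reg} yields (ii).

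(ii)$\Rightarrow$(iii). The solutions with the continuous data $e^{\Delta/n}u^{in}$ have mass $m$. They are thus bounded on each $[t_0,\infty)$ independently of $n$. We pass to the limit as in the proof of Theorem~\ref{TH1}\,(b).

(iii)$\Rightarrow$(i). By Theorem~\ref{TH1}\,(a), the Dirac mass at $x_0\in\Omega$ is admissible, so that $F(G(\cdot,x_0))\in L^1(\Omega)$. Since $|\{G(\cdot,x_0)>h\}|\ge ch^{-p}$ for large $h$, the layer-cake formula gives (i).
\end{proof}

\end{document}
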